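\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{fan}{Fan's Criterion}
\newtheorem{step}{Step}
\renewcommand{\thestep}{\Alph{step}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FS}{\operatorname{FS}}
\newcommand{\nrm}[1]{\lVert #1\rVert}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}

\begin{document}

\title[On sums of distinct integers]{On sums of distinct integers and the sharp
  form of Erd\H{o}s' completeness criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Let $A$ be a set of positive integers with $\sum_{a\in A}\nrm{a\theta}=\infty$
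  for every real $\theta\notin\Z$. Settling a conjecture of Erd\H{o}s, Fan
  proved that every large integer is a sum of distinct elements of $A$, provided
  that $A$ has at least five elements in each large interval $(2^k,2^{k+1}]$. We
  show that five cannot be replaced by four. For the intervals $(x,2x]$ of
  Erd\H{o}s' formulation the optimal number is three. We determine both numbers
  for every integer ratio in place of $2$.
\end{abstract}

\maketitle


\section{Introduction}
\label{sec:intro}

In 1960 Cassels~\cite{Cassels} gave a general sufficient condition for a set
$A\subset\N$ to be \emph{complete}, which means that every large integer is a
sum of distinct elements of $A$. He required that
$\#(A\cap(x,2x])/\log\log x\to\infty$ and that
$\sum_{a\in A}\nrm{a\theta}^2=\infty$ for all real $\theta\notin\Z$, where
$\nrm{\cdot}$ is the distance to the nearest integer. Erd\H{o}s~\cite{Erdos}
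conjectured that it is enough to assume $\#(A\cap(x,2x])\to\infty$ and
\begin{equation}\label{eq:div}
  \sum_{a\in A}\nrm{a\theta}=\infty
  \qquad\text{for all $\theta\in\R\setminus\Z$.}
\end{equation}

Condition~\eqref{eq:div} is necessary for $A$ to be \emph{strongly complete},
that is, complete after the deletion of any finite subset. Indeed, if the series
converges for some $\theta\notin\Z$, we can make it smaller than $1/4$ by
deleting finitely many elements, and then no $n$ with $\nrm{n\theta}\geq1/4$ is
represented. Bergelson and Simmons~\cite{BergelsonSimmons} gave a completeness
criterion based on a partition of $A$ into four parts. Building on their work
and on work of Griesmer, Fan~\cite{Fan} reduced the number of parts to three and
proved the conjecture in the following stronger form.

\begin{fan}
  If $A\subset\N$ satisfies~\eqref{eq:div} and
  $\#(A\cap(2^k,2^{k+1}])\geq5$ for all large integers $k$, then $A$ is strongly
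  complete.
\end{fan}

This leaves the problem of finding the least number that can stand in place of
$5$. To our knowledge it was only known to lie between $2$ and $5$,
see~\cite{Fan}. We solve this problem here. We also solve it for the intervals
$(x,2x]$ used by Cassels and Erd\H{o}s, and for intervals of any integer ratio.

\begin{definition}\label{def:thresholds}
  Let $\rho\geq2$ be real. We write $M(\rho)$ for the least integer $m$ such
  that every set $A\subset\N$ with~\eqref{eq:div} and
  \begin{equation}\label{eq:grid}
    \#(A\cap(\rho^k,\rho^{k+1}])\geq m
    \qquad\text{for all large integers $k$}
  \end{equation}
  is strongly complete. The number $M'(\rho)$ is defined in the same way,
  with~\eqref{eq:grid} replaced by
  \begin{equation}\label{eq:sliding}
    \#(A\cap(x,\rho x])\geq m
    \qquad\text{for all large real $x$.}
  \end{equation}
\end{definition}

\begin{theorem}\label{thm:main}
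  For every integer $b\geq2$ we have
  \begin{equation*}
    M(b)=2b(b-1)+1 \qquad\text{and}\qquad M'(b)=2b-1.
  \end{equation*}
  In particular, $M(2)=5$ and $M'(2)=3$. Both lower bounds are witnessed by sets
  $A$ that are not complete, although
  \begin{equation}\label{eq:limsup}
    \limsup_{a\in A,\ a\to\infty}\nrm{a\theta}>0
    \qquad\text{for all $\theta\in\R\setminus\Z$.}
  \end{equation}
\end{theorem}

By~\eqref{eq:limsup}, the same numbers are optimal under Cassels' hypothesis
$\sum\nrm{a\theta}^2=\infty$. The main contribution of this paper is the
construction that gives the lower bounds. The upper bounds follow Fan's
three-part strategy. We prove them in full, so that no result of~\cite{Fan} is
assumed.

Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.
Section~\ref{sec:real} locates $M(\rho)$ and $M'(\rho)$ for all real $\rho\geq2$
up to an error of at most $2$. In Section~\ref{sec:ratios} we draw consequences
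for sequences in which the ratio of consecutive terms is bounded.


\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

\begin{proof}[Plan of Proof]
  For the lower bounds we construct a numeration system of Ostrowski type. Its
  scale $u_0,u_1,\dots$ has large quotients $u_{i+1}/u_i\approx N_i$, and its
  $i$th digit runs from $0$ to a little more than $2N_i$. Although the digits
  are this redundant, infinitely many integers have no expansion: their
  remainders stay in four residue classes modulo $u_i$, whichever digits are
  chosen. The scale satisfies a linear recurrence of order two, which we tune so
  that $N_i\nrm{u_i\theta}$ cannot tend to zero unless $\theta\in\Z$. We then
  form sets $A$ from combinations of the $u_i$ in such a way that every sum of
  distinct elements is an expansion with admissible digits.

  For the upper bounds we remove from $A$ a well-spaced subset $C$ that still
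  satisfies~\eqref{eq:div}. The rest splits into two parts whose subset sums
  have bounded gaps. The first part and $C$ together represent a long interval,
  and the second part moves this interval over every large integer.
\end{proof}

We write $\FS(A)$ for the set of all sums of finitely many distinct elements of
$A$, including the empty sum $0$. The following observation is used in both
halves of the proof.

\begin{step}\label{st:scaling}
  Let $R\geq1$, $\delta\geq0$ and $\eta\leq1/(2R)$. Let $p_1,\dots,p_r$ be
  positive integers with $p_{j+1}\leq Rp_j$. If $p_1\delta\leq\eta$ and
  $\nrm{p_j\delta}\leq\eta$ for all $j$, then $p_r\delta\leq\eta$.
\end{step}

\begin{proof}[Proof of \ref{st:scaling}]
  If $p_j\delta\leq\eta$, then $p_{j+1}\delta\leq1/2$, and hence
  $p_{j+1}\delta=\nrm{p_{j+1}\delta}\leq\eta$.
\end{proof}

We now construct the scale. The quotients $N_i$ are left free for the moment.

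\begin{step}\label{st:scale}
  Let $u_0$ be an integer exceeding a suitable absolute constant, and let
  $v_0=1$. For $i=0,1,\dots$ in turn, let $N_i$ be any integer with
  $N_i\geq\sqrt{u_i}$. Then at each stage one can choose an integer $H_i$ with
  $\sqrt{N_i}\leq H_i\leq2\sqrt{N_i}$ such that the sequences defined by
  \begin{equation}\label{eq:rec}
    u_{i+1}=N_iu_i-v_i, \qquad v_{i+1}=H_iu_i-v_i
  \end{equation}
  satisfy, for all $i\geq0$,
  \begin{gather}
    N_i\geq64, \qquad 0<3v_i<u_i, \qquad \gcd(u_i,v_i)=1, \label{eq:inv}\\
    u_{i+1}>(N_i-1)u_i, \qquad v_{i+1}>(\sqrt{N_i}-1)u_i. \label{eq:growth}
  \end{gather}
\end{step}

\begin{proof}[Proof of \ref{st:scale}]
  Take $u_0\geq64^2$, so that~\eqref{eq:inv} holds for $i=0$. Assume that
  \eqref{eq:inv} holds for $i$ and that $u_i\geq u_0$. Then~\eqref{eq:growth}
  holds for every $H_i$ in the stated range. Consequently $u_{i+1}\geq u_0$,
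  $N_{i+1}\geq64$ and
  \begin{equation*}
    0<3v_{i+1}<6\sqrt{N_i}\,u_i\leq(N_i-1)u_i<u_{i+1}.
  \end{equation*}
  We have $\gcd(u_{i+1},u_i)=\gcd(v_i,u_i)=1$ and
  $u_{i+1}-v_{i+1}=(N_i-H_i)u_i$. It therefore remains to choose $H_i$ so that
  $N_i-H_i$ is coprime to $u_{i+1}$. Note that $u_{i+1}$ does not depend on
  $H_i$.

  Let $w$ be the number of distinct prime factors of $u_{i+1}$. By inclusion and
  exclusion, any $L$ consecutive integers include at least $2^{-w}L-2^w$ that
  are coprime to $u_{i+1}$. This is positive if $L>4^w$. Since $u_{i+1}<N_i^3$,
  the divisor bound gives $4^w=O(u_{i+1}^{1/12})=O(N_i^{1/4})$. There are at
  least $\fl{\sqrt{N_i}}$ consecutive candidates for $H_i$, so one of them works
  if $u_0$ is large enough.
\end{proof}

The next two statements hold for every scale obtained in this way. The first
says that the numeration system has infinitely many gaps.

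\begin{step}\label{st:gaps}
  None of the integers $u_n+3$, $n\geq0$, is a finite sum $\sum_ie_iu_i$ with
  integer digits
  \begin{equation}\label{eq:digits}
    0\leq e_i\leq2N_i+\tfrac14\sqrt{N_i}.
  \end{equation}
\end{step}

\begin{proof}[Proof of \ref{st:gaps}]
  Let $X_i$ be the set of sums $\sum_{l<i}e_lu_l$ with digits as
  in~\eqref{eq:digits}, so that $X_0=\{0\}$. We first check that
  \begin{equation}\label{eq:range}
    X_i\subset[0,2u_i+v_i].
  \end{equation}
  If this holds for $i$, then by \eqref{eq:rec}--\eqref{eq:growth}
  \begin{equation*}
    \max X_{i+1}\leq3u_i+\bigl(2N_i+\tfrac14\sqrt{N_i}\bigr)u_i
    \leq2u_{i+1}+\bigl(5+\tfrac14\sqrt{N_i}\bigr)u_i
    \leq2u_{i+1}+v_{i+1}.
  \end{equation*}
  So~\eqref{eq:range} follows by induction.

  Now put
  \begin{equation*}
    Z_i=\bigl\{3+kv_i+ju_i : k\in\{-2,-1,0,1\},\ j\in\Z\bigr\}.
  \end{equation*}
  We show by induction that $X_i\cap Z_i=\emptyset$. The elements of $Z_0$ are
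  congruent to $1$, $2$, $3$ or $4$ modulo $u_0$, so $0\notin Z_0$. Suppose that
  $x=3+kv_{i+1}+ju_{i+1}$ lies in $X_{i+1}\cap Z_{i+1}$. We have
  $3<v_{i+1}<u_{i+1}/3$. The inequality $x\geq0$ thus forces $j\geq0$, and even
  $j\geq1$ if $k<0$. The inequality $x\leq2u_{i+1}+v_{i+1}$ forces $j\leq2$, and
  even $j\leq1$ if $k=1$. The possibilities are therefore
  \begin{equation*}
    \begin{array}{c|cccc}
      k   & -2    & -1   & 0       & 1    \\ \hline
      j   & 1,\,2 & 1,\,2 & 0,\,1,\,2 & 0,\,1 \\
      j+k & -1,\,0 & 0,\,1 & 0,\,1,\,2 & 1,\,2
    \end{array}
  \end{equation*}
  and in each case $-(j+k)\in\{-2,-1,0,1\}$. By~\eqref{eq:rec}, both $u_{i+1}$
  and $v_{i+1}$ are congruent to $-v_i$ modulo $u_i$. Hence
  \begin{equation*}
    x\equiv3-(j+k)v_i\pmod{u_i},
  \end{equation*}
  that is, $x\in Z_i$. Subtracting the term $e_iu_i$ of an expansion of $x$
  gives an element of $X_i\cap Z_i$, a contradiction.

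  Finally, suppose that $u_n+3=\sum_ie_iu_i$. As $u_n+3<u_{n+1}$, all digits
  with index above $n$ vanish. Then $u_n+3-e_nu_n$ lies in $X_n\cap Z_n$, which
  is impossible.
\end{proof}

The second statement will show that no frequency $\theta$ is responsible for
these gaps.

\begin{step}\label{st:notheta}
  If $\theta\in\R$ and $N_i\nrm{u_i\theta}\to0$, then $\theta\in\Z$.
\end{step}

\begin{proof}[Proof of \ref{st:notheta}]
  Eliminating the $v_i$ from~\eqref{eq:rec} gives
  \begin{equation*}
    u_{i+2}=(N_{i+1}-1)u_{i+1}+(N_i-H_i)u_i.
  \end{equation*}
  Choose $\delta_i\equiv u_i\theta\pmod1$ with $|\delta_i|=\nrm{u_i\theta}$. The
  number
  \begin{equation*}
    \delta_{i+2}-(N_{i+1}-1)\delta_{i+1}-(N_i-H_i)\delta_i
  \end{equation*}
  is an integer and tends to zero. So it vanishes for all $i\geq i_0$, say. Put
  $\gamma_i=\sup_{j\geq i}N_j|\delta_j|$. For $i\geq i_0$ we obtain
  \begin{equation*}
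    (N_i-H_i)|\delta_i|\leq(1+1/N_{i+2})\gamma_{i+1},
  \end{equation*}
  and therefore
  \begin{equation*}
    \gamma_i\leq\lambda_i\gamma_{i+1}, \qquad\text{where}\quad
    \lambda_i=\frac{1+1/N_{i+2}}{1-2/\sqrt{N_i}}>1.
  \end{equation*}
  We have $N_i\geq\sqrt{u_i}$ and $u_{i+1}>63u_i$, so $\prod_i\lambda_i$
  converges. Since $\gamma_i\to0$, it follows that $\gamma_{i_0}=0$. Thus
  $u_{i_0}\theta$ and $u_{i_0+1}\theta$ are integers. As $u_{i_0}$ and
  $u_{i_0+1}$ are coprime, $\theta$ is an integer.
\end{proof}

We turn these two statements into sets of integers. In both constructions $K_0$
is an integer that is sufficiently large in terms of the ratio, and
$K_i=2^iK_0$. Implied constants depend on the ratio only. The first construction
does not require the ratio to be an integer.

\begin{step}\label{st:lowergrid}
  Let $\rho\geq2$ be real and $m=\fl{2\rho(\rho-1)}$. There is a set
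  $A\subset\N$ that satisfies \eqref{eq:grid} and~\eqref{eq:limsup} and is not
  complete.
\end{step}

\begin{proof}[Proof of \ref{st:lowergrid}]
  Put $P_i=\rho^{K_i}$, so that $P_{i+1}=P_i^2$. We apply~\ref{st:scale} with
  \begin{equation*}
    u_0=\fl{P_0}, \qquad N_i=\fl{P_{i+1}/u_i}-m.
  \end{equation*}
  Suppose that $P_i/2<u_i\leq P_i$, as is the case for $i=0$. Then
  $N_i\geq P_i/2\geq\sqrt{u_i}$, so this choice of $N_i$ is allowed. Moreover,
  \begin{equation}\label{eq:position}
    P_{i+1}-(m+2)u_i<u_{i+1}<P_{i+1}-mu_i,
  \end{equation}
  which gives $P_{i+1}/2<u_{i+1}\leq P_{i+1}$. So these bounds hold for all $i$.

  Each integer $k\geq K_1-1$ satisfies $K_i-1\leq k\leq K_{i+1}-2$ for exactly
  one $i\geq1$. We say that $k$ belongs to the $i$th block, and we put
  $p_k=\fl{\rho^k/u_i}+1$. Let $A$ consist of the numbers
  \begin{equation}\label{eq:elements}
    p_ku_i+qu_{i-1}, \qquad 0\leq q<m,
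  \end{equation}
  for all these $k$. The numbers~\eqref{eq:elements} exceed $\rho^k$. If
  $k=K_i-1$, then $\rho^k\leq P_i/2<u_i$ and $p_k=1$, so
  by~\eqref{eq:position} they are smaller than $P_i=\rho^{k+1}$. If $k\geq K_i$,
  they are smaller than
  \begin{equation*}
    \rho^k+u_i+mu_{i-1}<\rho^k+P_i\leq\rho^{k+1}.
  \end{equation*}
  Hence $A$ has exactly $m$ elements in $(\rho^k,\rho^{k+1}]$ for every
  $k\geq K_1-1$.

  Collecting terms, we write a sum of distinct numbers~\eqref{eq:elements} as
  $\sum_ie_iu_i$ with $e_i\geq0$. Only the blocks $i$ and $i+1$ contribute to
  $e_i$. The $i$th block consists of $K_i$ values of $k$, and its contribution
  is at most
  \begin{equation*}
    m\sum_{k=K_i-1}^{K_{i+1}-2}p_k
    \leq\frac{m}{\rho(\rho-1)}\cdot\frac{P_{i+1}}{u_i}+mK_i
    \leq2(N_i+m+1)+mK_i.
  \end{equation*}
  The next block contributes at most $m^2K_{i+1}$. Thus $e_i\leq2N_i+O(K_i)$.
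  Since $N_i\geq\rho^{K_i}/2$ and $K_0$ is large, the digits
  satisfy~\eqref{eq:digits}. By~\ref{st:gaps}, the set $A$ is not complete.

  Suppose that $\nrm{a\theta}\to0$ as $a\to\infty$ in $A$. Let $\eta_i$ be the
  maximum of $\nrm{p_ku_i\theta}$ over the $i$th block, so that $\eta_i\to0$.
  Within this block the $p_k$ start at $1$, satisfy $p_{k+1}\leq(\rho+1)p_k$,
  and end above $N_i/\rho^2$. For large $i$ we may apply~\ref{st:scaling} with
  $\delta=\nrm{u_i\theta}$, and we get $N_i\nrm{u_i\theta}\leq\rho^2\eta_i$. Now
  \ref{st:notheta} gives $\theta\in\Z$. This proves~\eqref{eq:limsup}.
\end{proof}

\begin{step}\label{st:lowersliding}
  Let $b\geq2$ be an integer and $m=2(b-1)$. There is a set
  $A=\{a_1<a_2<\cdots\}$ with $a_{n+m}\leq ba_n$ for all $n$ that
  satisfies~\eqref{eq:limsup} and is not complete. It
  satisfies~\eqref{eq:sliding} with $\rho=b$.
\end{step}

\begin{proof}[Proof of \ref{st:lowersliding}]
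  We apply~\ref{st:scale} with $u_0=b^{K_0}$ and $N_i=b^{K_i}$. This is allowed,
  because $u_i\leq N_i$ by induction. Let $a_1,a_2,\dots$ be the numbers
  \begin{equation}\label{eq:elements2}
    b^ju_i+qu_{i-2}, \qquad i\geq2,\quad 0\leq j<K_i,\quad 0\leq q<m,
  \end{equation}
  listed in the lexicographic order of $(i,j,q)$. This sequence is strictly
  increasing, since $mu_{i-2}<u_i$ and $(N_i/b+1)u_i<u_{i+1}$
  by~\eqref{eq:growth}.

  Let $a_n$ be the number~\eqref{eq:elements2}. If $j<K_i-1$, then
  $a_{n+m}=b^{j+1}u_i+qu_{i-2}\leq ba_n$. If $j=K_i-1$, then
  \begin{equation*}
    a_{n+m}=u_{i+1}+qu_{i-1}=N_iu_i-v_i+qu_{i-1}\leq N_iu_i\leq ba_n,
  \end{equation*}
  because $v_i>mu_{i-1}$ by~\eqref{eq:growth}. Consequently, for
  $a_n\leq x<a_{n+1}$ the interval $(x,bx]$ contains $a_{n+1},\dots,a_{n+m}$.

  In a sum of distinct numbers~\eqref{eq:elements2}, the total coefficient of
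  $u_i$ is at most
  \begin{equation*}
    m\,\frac{b^{K_i}-1}{b-1}+m^2K_{i+2}=2N_i+O(K_i).
  \end{equation*}
  So~\eqref{eq:digits} holds, and $A$ is not complete by~\ref{st:gaps}. If
  $\nrm{a_n\theta}\to0$, then~\ref{st:scaling}, applied to
  $1,b,\dots,b^{K_i-1}$ and $\delta=\nrm{u_i\theta}$, shows that
  $N_i\nrm{u_i\theta}\to0$. Hence $\theta\in\Z$ by~\ref{st:notheta}.
\end{proof}

The lower bounds are now established. For the upper bounds we need a name for
the sets whose subset sums will be shown to have bounded gaps.

\begin{definition}
  An infinite set $B=\{b_1<b_2<\cdots\}\subset\N$ is \emph{filling} if there is
  a positive integer $g$ with $b_n\leq g+b_1+\dots+b_{n-1}$ for all $n\geq1$.
\end{definition}

The following fact is classical, see Burr and Erd\H{o}s~\cite{BurrErdos}.

\begin{step}\label{st:filling}
  If $B$ is filling with constant $g$, then for every integer $y\geq0$ there is
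  an $s\in\FS(B)$ with $y-g<s\leq y$.
\end{step}

\begin{proof}[Proof of \ref{st:filling}]
  We show by induction on $n$ that for $y<g+b_1+\dots+b_n$ one can take
  $s\in\FS(\{b_1,\dots,b_n\})$. For $n=0$ take $s=0$. In the induction step
  either $y<g+b_1+\dots+b_{n-1}$, or $y\geq b_n$ and the hypothesis applies to
  $y-b_n$.
\end{proof}

Next we show that~\eqref{eq:div} passes to a well-spaced subsequence.

\begin{step}\label{st:select}
  Let $A=\{a_1<a_2<\cdots\}$ satisfy~\eqref{eq:div}, let $a_{n+1}/a_n$ be
  bounded, and let $m\in\N$. There is an infinite set $J\subset\N$, whose
  consecutive elements differ by at least $m$ and at most $3m$, such that
  $\{a_j:j\in J\}$ satisfies~\eqref{eq:div}.
\end{step}

\begin{proof}[Proof of \ref{st:select}]
  Call a non-empty set of indices \emph{spaced} if its consecutive differences
  lie in $[m,3m]$. An \emph{extension} of a finite spaced set is a spaced set
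  obtained from it by adding larger indices. Choose $R$ with
  $a_{n+3m}\leq Ra_n$ for all $n$, and put $\eta=1/(4R)$.

  Let $J_0$ be a finite spaced set with largest element $n_0$, and let
  $r\geq3$. We claim that $J_0$ has a finite extension $J$ with
  \begin{equation}\label{eq:gain}
    \sum_{j\in J,\ j>n_0}\nrm{a_j\theta}>\eta
    \qquad\text{for all $\theta\in[1/r,1-1/r]$.}
  \end{equation}
  Starting from $\{1\}$ and applying the claim for $r=3,4,\dots$ in turn gives
  the required set.

  Write $[1/r,1-1/r]$ as a finite union of closed intervals of length at most
  $2\eta/(Ra_{n_0})$. For one such interval $I$ and an extension $J$ of $J_0$,
  let $W(J)$ be the compact set of all $\theta\in I$ for which the sum
  in~\eqref{eq:gain} is at most $\eta$. If $J$ is infinite, then $W(J)$ has at
  most one element. Indeed, for $\theta,\theta'\in W(J)$ we may
  apply~\ref{st:scaling} with $\delta=|\theta-\theta'|$ and with $2\eta$ in
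  place of $\eta$. It shows that $a_j\delta\leq2\eta$ for all $j\in J$ with
  $j>n_0$, so $\delta=0$.

  We treat the intervals one after another. It suffices to show that every
  finite extension $J$ of $J_0$ has a finite extension $J'$ with
  $W(J')=\emptyset$. By compactness, it is enough to find an infinite extension
  with this property.

  Let $n=\max J$ and $S=\{n+m,n+2m,\dots\}$. If $W(J\cup S)$ is empty, we are
  done. Otherwise let $\theta$ be its element. By~\eqref{eq:div} there is an
  infinite arithmetic progression $Q\subset[n+m,\infty)$ of difference $4m$ with
  $\sum_{j\in Q}\nrm{a_j\theta}=\infty$. Let $S'$ consist of the elements of $S$
  at distance at least $m$ from $Q$. No three consecutive elements of $S$ are
  discarded, so both $J\cup S'$ and $J\cup S'\cup Q$ are infinite extensions of
  $J$. The set $W(J\cup S')$ contains $\theta$ and hence equals $\{\theta\}$.
  Its subset $W(J\cup S'\cup Q)$ does not contain $\theta$, so it is empty.
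\end{proof}

The next statement is a version of Fan's three-part criterion~\cite{Fan}. In its
proof, the passage from rigidity along all finite sums to eigenvalues is in the
spirit of Aaronson, Hosseini and Lema\'nczyk~\cite{AHL}, and the countability
argument goes back to Eggleston~\cite{Eggleston}.

\begin{step}\label{st:three}
  Let $B$, $B'$ and $C=\{c_1<c_2<\cdots\}$ be pairwise disjoint subsets of $\N$.
  Suppose that $B$ and $B'$ are filling, that $c_{j+1}\leq Rc_j$ for some $R$
  and all $j$, and that $C$ satisfies~\eqref{eq:div}. Then $B\cup B'\cup C$ is
  complete.
\end{step}

\begin{proof}[Proof of \ref{st:three}]
  Let $g$ be a constant for both $B$ and $B'$, and put $U=\FS(B)$. It suffices
  to find a $t$ with
  \begin{equation}\label{eq:interval}
    \{t,t+1,\dots,t+g-1\}\subset U+\FS(C).
  \end{equation}
  Indeed, for $y\geq t$ statement~\ref{st:filling} gives an $s\in\FS(B')$ such
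  that $y-s$ lies in this interval.

  Let $\Omega$ be the set of all $\omega\in\{0,1\}^\Z$ with the following
  property: for every $L$ there is a $t\geq L$ such that
  $\omega_j=1_U(t+j)$ for $|j|\leq L$. This set is non-empty, compact and
  invariant under the shift $T$ given by $(T\omega)_j=\omega_{j+1}$. So it
  carries an ergodic invariant probability measure $\mu$. Let
  $E=\{\omega\in\Omega:\omega_0=1\}$. By~\ref{st:filling}, any $g$ consecutive
  entries of a point of $\Omega$ include a $1$, so $\mu(E)\geq1/g$.

  For $n\geq0$ put
  \begin{equation*}
    C_n=\{c_j:j>n\}, \qquad E_n=\bigcup_{f\in\FS(C_n)}T^fE, \qquad
    F=\bigcap_{n\geq0}E_n.
  \end{equation*}
  The sets $E_n$ decrease and contain $E$. Thus $\mu(F)>0$, and
  $\vareps_n:=\mu(E_n\setminus F)$ tends to zero. If $f\in\FS(C_n)$, then
  $T^fF\subset T^fE_{n'}\subset E_n$ for large $n'$. Let $\sigma$ be the
  spectral measure of $1_F$ on $\R/\Z$, whose Fourier coefficients are
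  $\mu(F\cap T^fF)$. We conclude that
  \begin{equation}\label{eq:rigid}
    \int(1-\cos2\pi f\theta)\,d\sigma(\theta)=\mu(T^fF\setminus F)
    \leq\varepsilon_n \qquad\text{for all $f\in\FS(C_n)$.}
  \end{equation}

  The average of $e^{2\pi if\theta}$ over the sums $f$ of all subsets of
  $\{c_{n+1},\dots,c_{n'}\}$ has modulus
  $\prod_{n<j\leq n'}|\cos\pi c_j\theta|$. Averaging~\eqref{eq:rigid} and
  letting $n'\to\infty$ therefore gives
  \begin{equation*}
    \int\Bigl(1-\prod_{j>n}|\cos\pi c_j\theta|\Bigr)\,d\sigma(\theta)
    \leq\varepsilon_n.
  \end{equation*}
  Unless $\nrm{c_j\theta}\to0$, the product vanishes for every $n$. Hence
  $\sigma$ is carried by the set of $\theta$ with $\nrm{c_j\theta}\to0$. This
  set is countable: by~\ref{st:scaling}, two distinct reals that both satisfy
  $\nrm{c_j\theta}\leq1/(4R)$ for all $j\geq n$ differ by more than
  $1/(2Rc_n)$. So $\sigma$ is purely atomic.

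  Let $\theta$ be an atom of $\sigma$. By~\eqref{eq:rigid} there is an $n$ with
  $\nrm{f\theta}<1/4$ for all $f\in\FS(C_n)$. For $j>n$ choose
  $\delta_j\in(-1/4,1/4)$ with $\delta_j\equiv c_j\theta\pmod1$. Adding the
  positive $\delta_j$ one at a time, we see that their partial sums stay below
  $1/4$. Likewise, the partial sums of the negative $\delta_j$ stay above
  $-1/4$. So $\sum_{j>n}\nrm{c_j\theta}\leq1/2$, and~\eqref{eq:div} forces
  $\theta=0$.

  Thus $\sigma$ is concentrated at $0$, which gives $\mu(F\cap TF)=\mu(F)$. By
  ergodicity $\mu(F)=1$, and so $\mu(E_0)=1$. Choose $\omega$ with
  $T^j\omega\in E_0$ for $0\leq j<g$. For each such $j$ there is an
  $f_j\in\FS(C)$ with $\omega_{j-f_j}=1$. By the definition of $\Omega$, there
  is a $t$ with $t+j-f_j\in U$ for all these $j$. This
  proves~\eqref{eq:interval}.
\end{proof}

It remains to produce the three parts from the counting hypothesis.

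\begin{step}\label{st:upper}
  For real $\rho\geq2$ we have $M(\rho)\leq2\ce{\rho(\rho-1)}+1$ and
  $M'(\rho)\leq2\ce{\rho}-1$.
\end{step}

\begin{proof}[Proof of \ref{st:upper}]
  Put $h=\ce{\rho(\rho-1)}$ in the first case and $h=\ce{\rho}-1$ in the second,
  and let $m=2h+1$. Let $A$ satisfy~\eqref{eq:div}, together
  with~\eqref{eq:grid} or~\eqref{eq:sliding}, respectively. These hypotheses
  survive the deletion of finitely many elements, so it suffices to show that
  $A$ is complete.

  The ratios of consecutive elements of $A$ are bounded. Let
  $C=\{a_j:j\in J\}$ be given by~\ref{st:select}, and distribute the elements of
  $A\setminus C$, in increasing order, alternately between $B$ and $B'$. Of any
  $m$ consecutive elements of $A$ at most one lies in $C$. Hence every interval
  with at least $m$ elements of $A$ contains at least $h$ elements of $B$ and at
  least $h$ elements of $B'$. By~\ref{st:three}, we only have to check that
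  these two sets are filling. We do this for $B$; the argument for $B'$ is the
  same.

  Suppose that~\eqref{eq:grid} holds for $k\geq k_0$, and let
  $y\in B\cap(\rho^k,\rho^{k+1}]$ with $k>k_0$. The elements of $B$ below $y$
  have sum at least
  \begin{equation*}
    h(\rho^{k_0}+\dots+\rho^{k-1})\geq\rho^{k+1}-\rho^{k_0+1}
    \geq y-\rho^{k_0+1}.
  \end{equation*}

  Suppose instead that~\eqref{eq:sliding} holds for $x\geq x_0>0$, and let
  $y\in B$ be large. Put $x=y-1$, and let $l$ be maximal with
  $x\rho^{-l}\geq x_0$. The intervals $(x\rho^{-j},x\rho^{1-j}]$ with
  $1\leq j\leq l$ show that the elements of $B$ below $y$ have sum at least
  \begin{equation*}
    hx(\rho^{-1}+\dots+\rho^{-l})\geq x-x\rho^{-l}>y-1-\rho x_0.
  \end{equation*}
  In both cases $B$ is filling.
\end{proof}

Condition~\eqref{eq:limsup} implies~\eqref{eq:div}. For $\rho=b$, the statements
\ref{st:lowergrid} and~\ref{st:lowersliding} therefore give
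$M(b)\geq2b(b-1)+1$ and $M'(b)\geq2b-1$, and~\ref{st:upper} gives the opposite
inequalities. Theorem~\ref{thm:main} is proved.


\section{The Case of Non-Integer Ratios}
\label{sec:real}

Only one step of the proof used that the ratio is an integer. For the other
ratios we obtain bounds that differ by at most $2$.

\begin{theorem}\label{thm:real}
  For every real $\rho\geq2$ we have
  \begin{equation*}
    \fl{2\rho(\rho-1)}+1\leq M(\rho)\leq2\ce{\rho(\rho-1)}+1
  \end{equation*}
  and
  \begin{equation*}
    2\fl{\rho}-1\leq M'(\rho)\leq2\ce{\rho}-1.
  \end{equation*}
  In particular, $M(\rho)=2\rho(\rho-1)+1$ whenever $\rho(\rho-1)$ is an
  integer.
\end{theorem}

\begin{proof}
  The upper bounds are~\ref{st:upper}, and the lower bound for $M(\rho)$ follows
  from~\ref{st:lowergrid}. For $M'(\rho)$ take the set
  from~\ref{st:lowersliding} with $b=\fl{\rho}$, and note that
  $(x,bx]\subset(x,\rho x]$.
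\end{proof}

For example, $M\bigl((1+\sqrt{13})/2\bigr)=7$.


\section{Application to Sequences with Bounded Ratios}
\label{sec:ratios}

The equality $M'(2)=3$ can be expressed in terms of single sequences.

\begin{definition}[Doubling Sequence]
  A strictly increasing sequence $(b_n)$ of positive integers is a
  \emph{doubling sequence} if $b_{n+1}\leq2b_n$ for all $n$.
\end{definition}

\begin{corollary}\label{cor:doubling}
  A union of three pairwise disjoint doubling sequences is strongly complete if
  and only if it satisfies~\eqref{eq:div}. On the other hand, there are two
  disjoint doubling sequences, each with $b_{n+1}/b_n\to2$, whose union
  satisfies~\eqref{eq:limsup} and is not complete.
\end{corollary}

\begin{proof}
  A doubling sequence meets $(x,2x]$ for all large $x$. So the first assertion
  follows from $M'(2)=3$ and the necessity of~\eqref{eq:div}. For the second,
  take the numbers~\eqref{eq:elements2} with $b=2$, once with $q=0$ and once
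  with $q=1$. By~\ref{st:lowersliding} these are doubling sequences. Their
  ratios tend to $2$ because $u_{i-1}/u_i\to0$ and $u_{i+1}/(N_iu_i)\to1$.
\end{proof}

\begin{remark}
  By induction, a doubling sequence is filling with $g=b_1$. So
  Corollary~\ref{cor:doubling} shows that the third set in~\ref{st:three} cannot
  be dropped, even if the union of the two filling sets
  satisfies~\eqref{eq:div}. In this sense the reduction from four parts
  in~\cite{BergelsonSimmons} to three parts in~\cite{Fan} cannot be continued.
\end{remark}

We close with the case that Theorem~\ref{thm:real} leaves open. When
$\rho(\rho-1)$ is not an integer, the proof of~\ref{st:upper} rounds it up once
for each of the two filling sets, while the construction
in~\ref{st:lowergrid} only depends on the total number of elements in an
interval.

\begin{question}
  Is $M(\rho)=\fl{2\rho(\rho-1)}+1$ for every real $\rho\geq2$?
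\end{question}


\end{document}
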